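\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dw}{\dot w}
\newcommand{\dx}{\dot x}
\newcommand{\ds}{\dot s}
\newcommand{\ul}{\underline}
\newcommand{\se}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\tW}{\widetilde W}

\begin{document}

\title{A classification of Steinberg cross-sections}
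\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steinberg's cross-section, braid monoid, total positivity}
\subjclass[2020]{20G15, 20F55, 20F36}

\begin{abstract}
We determine which elements of a (twisted) Weyl group give rise to Steinberg cross-sections, in all types and all characteristics. An elliptic element does so if and only if some power of its positive braid is divisible by the half twist, and a parabolic version of this criterion covers the non-elliptic case. The criterion was known to be sufficient by work of Malten. We prove that it is necessary, using total positivity and an argument with valuations.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background}
Let $G$ be a connected reductive group over an algebraically closed field $\kk$, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$ and Weyl group $W$. For $w\in W$ with lift $\dw$, put $U_w=U\cap\dw^{-1}U^-\dw$. When $w$ is elliptic, consider
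\[
\Xi_{\dw}\colon U\times \dw U_w\longrightarrow U\dw U,\qquad (y,z)\longmapsto yzy^{-1}.
\]
Following Nie, Tan and Yu \cite{NTY}, we call $\dw U_w$ a \emph{Steinberg cross-section} if $\Xi_{\dw}$ and $\Xi_{\dw^{-1}}$ are isomorphisms.

Steinberg \cite{St65} stated that $\Xi_{\dw}$ is an isomorphism for Coxeter elements of minimal length, and Spaltenstein found an elliptic element of type $A_5$ for which it is not (see \cite[\S0.4]{HL}). Several sufficient conditions are now known. He and Lusztig \cite{HL} treated elliptic elements of minimal length. Sevostyanov \cite{Se} and Duan \cite{Du} treated suitable representatives of arbitrary conjugacy classes. Nie, Tan and Yu \cite[Theorem 0.1]{NTY} treated convex elements, and their result is applied to deep level Deligne--Lusztig varieties in \cite{IN, LNY}.

The most general sufficient condition is due to Malten \cite{Ma}. For elliptic $w$ it asks that some power of the positive braid $\ul w$ be divisible by the half twist $\ul{w_0}$. The introduction of \cite{Ma} also asserts, on the basis of an example in type $A_6$, that this condition is not necessary.

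\subsection{Main result}
We show that Malten's condition is in fact necessary. This classifies Steinberg cross-sections.

\begin{theorem}\label{intro}
For an elliptic element $w\in W$, the following are equivalent:
\begin{enumerate}
\item $\dw U_w$ is a Steinberg cross-section;
\item $\Xi_{\dw}$ is injective;
\item $\ul w^{\,d}$ is divisible by $\ul{w_0}$ for some $d\ge1$, or equivalently for $d=\ell(w_0)$.
\end{enumerate}
If $\operatorname{char}\kk=0$, they are also equivalent to $\Xi_{\dw}$ being \'etale.
\end{theorem}

Theorem \ref{main} gives the statement in the full setting of \cite{NTY}, which allows twisted and non-elliptic elements. In particular, being a Steinberg cross-section is decided by a finite computation in the braid monoid, and does not depend on $\kk$. Each of the classes of elements in \cite{HL, Du, NTY} satisfies the criterion. So does every element which is only quasi-convex, by \cite[Theorem 1.5]{NTY}.

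The sufficiency of the criterion and its symmetry under $w\mapsto w^{-1}$ are due to Malten, and we include short proofs. The new result is necessity. It contradicts the $A_6$ example of \cite{Ma}, so we recompute that example and exhibit two points with the same image. The same example shows that the list in Theorem \ref{intro} cannot be extended in two natural ways. Transversality to conjugacy classes, which \cite{Ma, NTY} obtain for their cross-sections, is strictly weaker than (1) even over $\C$. In characteristic $2$, so is \'etaleness.

The proof views the fibers of $\Xi_{\dw}$ as the fixed points of a family of polynomial maps $\phi_g\colon U\to U$. For suitable real $g$, these maps preserve Lusztig's totally positive part of $U$. If the criterion fails, positive fixed points must grow faster than any power of a torus parameter. On the other hand, if $\Xi_{\dw}$ is \'etale over $\C$, a continuation argument in the style of Hadamard produces positive fixed points of polynomial growth.

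In characteristic $p$ we must also exclude accidental cancellations modulo $p$. We do so with an identity derived from the Steinberg relation in $K_2$. The idea that such an identity forces integrality is borrowed from the theory of the $A$-polynomial \cite{CCGLS, CL}. The identity itself is a valuation-theoretic form of Matsumoto's central extension \cite{Mat} and of the $K_2$-class of Fock and Goncharov \cite{FG}.

\subsection{Structure of the paper}
In \S\ref{sec1} we state the general theorem, prove sufficiency, and reduce necessity to Theorem \ref{core}. That theorem is proved in characteristic zero in \S\ref{sec2}, and in positive characteristic in \S\ref{sec3}. The example is worked out in \S\ref{sec4}.

\section{Cross-sections and fixed points}\label{sec1}

\subsection{The criterion}
Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system, with simple roots $\alpha_i$ and simple reflections $s_i$ for $i\in I$. Put $r=\sharp I$ and $N=\sharp\Phi^+$. Let $\delta$ be an automorphism of $G$ preserving $T$ and $B$, and let $\tW=W\rtimes\langle\delta\rangle$. For $x=w\delta^k\in\tW$ put $\ell(x)=\ell(w)$, $\dx=\dw\delta^k$ and $U_x=U\cap\dx^{-1}U^-\dx$.

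The twisted braid monoid is generated by symbols $\ul x$ for $x\in\tW$, with the relations $\ul 1=1$ and $\ul x\,\ul{x'}=\ul{xx'}$ whenever $\ell(xx')=\ell(x)+\ell(x')$. For $v\in W$ we write $v\preceq\beta$ if $\ul v$ is a left divisor of the braid $\beta$. We use the following standard facts (see \cite{Mi}).
\begin{itemize}
\item The monoid is cancellative, and left and right divisibility by $\ul{w_0}$ coincide.
\item Each $\beta$ has a \emph{head} $H(\beta)\in W$, such that $v\preceq\beta$ if and only if $v\Phi^-\cap\Phi^+\subseteq H(\beta)\Phi^-$.
\item $H(\beta\beta')=H(\beta\,\ul{H(\beta')})$.
\end{itemize}

Let $\Phi(x)$ be the set of roots whose $x$-orbit is contained in $\Phi^+$ or in $\Phi^-$. As in \cite{NTY}, the slice is defined when $\Phi(x)$ is a standard parabolic subsystem $\Phi_J$, with $J\subseteq I$. For elliptic $x$ this holds with $J=\emptyset$.

Let $M$ be the standard Levi subgroup of type $J$, and let $w_J$ be the longest element of its Weyl group. Put $U_J=U\cap M$ and $U_J^-=U^-\cap M$, and let $U^J$ be the unipotent radical of $MU$. Note that $U_x\subseteq U^J$, and that $M$ normalizes $U_x$. Let $T(x)$ be generated by the fixed group $T^x$ and the images of the coroots of $\Phi_J$. Put $L_x=U_JT(x)U_J^-$ and $\cS_{\dx}=\dx L_xU_x$, and define
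\[
\Xi_{\dx}\colon U^J\times\cS_{\dx}\longrightarrow U^J\dx L_xU^J,\qquad(y,z)\longmapsto yzy^{-1}.
\]

\begin{theorem}\label{main}
Let $x\in\tW$ satisfy $\Phi(x)=\Phi_J$. The following are equivalent:
\begin{enumerate}
\item $\Xi_{\dx}$ is an isomorphism;
\item $\Xi_{\dx}$ is injective;
\item $\Xi_{\dx^{-1}}$ is an isomorphism;
\item $w_Jw_0\preceq\ul x^{\,d}$ for some $d\ge1$;
\item $w_Jw_0\preceq\ul x^{\,N}$.
\end{enumerate}
If $\operatorname{char}\kk=0$, they are also equivalent to $\Xi_{\dx}$ being \'etale.
\end{theorem}

All lifts of an elliptic element are $T$-conjugate up to the center, so Theorem \ref{intro} is a special case.

\begin{lemma}\label{braid}
Keep the notation of Theorem \ref{main}, and put $x'=xw_J$. For $d\ge1$ we have $w_Jw_0\preceq\ul x^{\,d}$ if and only if $w_0\preceq(\ul{x'})^{d}$. Conditions (4) and (5) are equivalent, and they are invariant under $x\mapsto x^{-1}$.
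\end{lemma}

\begin{proof}
Since $x$ preserves $\Phi_J\cap\Phi^+$, we have $\ul{x'}=\ul x\,\ul{w_J}=\ul{w_J}\,\ul x$. By cancellation, $w_0\preceq\ul{w_J}\beta$ if and only if $w_Jw_0\preceq\beta$. If $w_J\preceq\beta$, the latter condition is equivalent to $w_0\preceq\beta$. Applying this repeatedly to $(\ul{x'})^d=\ul{w_J}^{\,d}\,\ul x^{\,d}$ gives the first assertion.

Reversing words takes $\ul{x'}$ to the braid of $x^{-1}w_J$, and it preserves divisibility by $\ul{w_0}$. This gives the symmetry. Finally, the heads $H(\ul x^{\,d})$ increase with $d\ge0$, and each determines the next. So they are constant for $d\ge N$.
\end{proof}

\subsection{The maps $\phi_g$}
Let $x\in\tW$ be arbitrary. Multiplication gives an isomorphism $U\times\dx TU_x\to B\dx B$. Hence each $g\in B\dx B$ defines a morphism $\phi_g\colon U\to U$ by the rule
\[
gy\in\phi_g(y)\,\dx TU_x .
\]
For $b\in U$ we have $\phi_b(y)=by$, and for $b\in T\rtimes\langle\delta\rangle$ we have $\phi_b(y)=byb^{-1}$. We also consider the map
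\[
\Theta_x\colon U\times\dx TU_x\longrightarrow B\dx B,\qquad(y,z)\longmapsto yzy^{-1}.
\]
For $z\in\dx TU_x$ we have $\phi_z(1)=1$, and we put $\cJ(z)=\det(1-d\phi_z|_1)$.

\begin{lemma}\label{basic}
Let $g\in u\dx B$ with $u\in U$.
\begin{enumerate}
\item If $g'\in B\dx'B$ and $\ell(xx')=\ell(x)+\ell(x')$, then $\phi_{gg'}=\phi_g\circ\phi_{g'}$.
\item The map $\phi_g$ is right $U_x$-invariant, and its image is $u(U\cap\dx U\dx^{-1})$.
\item The fiber of $\Theta_x$ over $g$ is the fixed point scheme of $\phi_g$. If $g=\Theta_x(y,z)$, then $\det(1-d\phi_g|_y)=\cJ(z)$, and $\Theta_x$ is \'etale at $(y,z)$ if and only if $\cJ(z)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\dx TU_x\,\dx'TU_{x'}=\dx\dx'TU_{xx'}$. By (1), it suffices to find the image in (2) for $g=\dx$. In that case $\phi_{\dx}(yv)=\dx y\dx^{-1}$ for $y\in U\cap\dx^{-1}U\dx$ and $v\in U_x$. The invariance is clear from the definition.

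For (3), the condition $y^{-1}gy\in\dx TU_x$ says that $\phi_g(y)=y$. In that case $\phi_g=\phi_y\phi_z\phi_y^{-1}$. The source and target of $\Theta_x$ are smooth of the same dimension, so $\Theta_x$ is \'etale exactly where it is unramified.
\end{proof}

For a braid $\beta=\ul{x_1}\cdots\ul{x_m}$, let $\cE(\beta)$ be the set of maps $\phi_{g_1}\circ\dots\circ\phi_{g_m}$ with $g_k\in B\dx_kB$. By Lemma \ref{basic}(1), this set depends only on $\beta$.

We say that $x=w\delta^k$ has \emph{full support} if $w$ lies in no proper $\delta^k$-stable standard parabolic subgroup of $W$.

\begin{lemma}\label{jac}
If $\Theta_x$ is injective, then it is an isomorphism. If $\Theta_x$ is \'etale, then $\cJ\equiv1$ and $x$ has full support.
\end{lemma}

\begin{proof}
For $t\in T$, the map $d\phi_{\dx t}|_1$ sends the root space of $\gamma\in\Phi^+$ onto that of $x(\gamma)$ if $x(\gamma)\in\Phi^+$, and kills it otherwise. Thus
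\[
\cJ(\dx t)=\prod_O\bigl(1-\epsilon_O\chi_O(t)\bigr).
\]
Here $O$ runs over the $x$-orbits contained in $\Phi^+$, the $\epsilon_O$ are nonzero constants, and $\chi_O=\sum_{\gamma\in O}\gamma\neq0$.

In particular $\Theta_x$ is generically \'etale. Its source and target are isomorphic smooth irreducible varieties. So if it is injective, it is bijective by the Ax--Grothendieck theorem, and an isomorphism by Zariski's main theorem.

If $\cJ$ has no zeros, then there is no orbit $O$, and $\cJ$ is constant along the affine space $U_x$. Hence $\cJ\equiv1$. If $x$ did not have full support, it would permute the positive roots outside a proper standard parabolic subsystem, and an orbit $O$ would exist.
\end{proof}

\subsection{Reduction to the Borel case}
The following statement is proved in \S\ref{sec2} and \S\ref{sec3}.

\begin{theorem}\label{core}
Let $x\in\tW$. Assume that $\Theta_x$ is an isomorphism, or that $\operatorname{char}\kk=0$ and $\Theta_x$ is \'etale. Then $w_0\preceq\ul x^{\,d}$ for some $d\ge1$.
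\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{core}]
Conjugation defines an $M$-equivariant morphism
\[
\Xi\colon U^J\times\dx MU_x\longrightarrow U^J\dx MU^J
\]
between smooth schemes over $\dx M$, and $\Xi_{\dx}$ is its restriction over $\dx L_x$. Its fiber over $m\in\dx M$ is $\Xi_m\colon U^J\times mU_x\to U^JmU^J$. Up to isomorphism, $\Xi_m$ does not change if we conjugate $m$ by $M$ or multiply it by a central element of $G$.

By \cite[Lemma 7.3]{St68}, every $m$ is $M$-conjugate to an element of $\dx TU_J$. Up to the center, we can conjugate it further by $T$ into $\dx T^xU_J\subseteq\dx L_x$. Injectivity and \'etaleness can be checked on fibers. Therefore

\smallskip
(a) $\Xi_{\dx}$ is injective (resp.\ \'etale) if and only if $\Xi$ is, if and only if $\Xi_m$ is for all $m\in\dx TU_J$.
\smallskip

Assume (4). Let $m\in\dx TU_J$ and $g\in U^JmU^J\subseteq B\dx B$. Since $U_J$ normalizes $U_x$ and is normalized by $\dx T$, the map $\phi_g$ descends to a self-map $\bar\phi_g$ of $U/U_J\cong U^J$. For $y\in U^J$, the condition $y^{-1}gy\in mU_x$ is equivalent to $y^{-1}gy\in U_J\dx TU_x$, that is, to $\phi_g(y)\in yU_J$. So the fiber of $\Xi_m$ over $g$ is the fixed point scheme of $\bar\phi_g$.

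Now $\phi_g^d\in\cE(\ul x^{\,d})$ and $w_Jw_0\preceq\ul x^{\,d}$. By Lemma \ref{basic}(2), the image of $\phi_g^d$ lies in one coset of $U_J$. Thus $\bar\phi_g^{\,d}$ is constant, and the fiber is a single reduced point. So each $\Xi_m$ is bijective and \'etale, and (1) follows.

Conversely, assume that $\Xi_{\dx}$ is injective, or that $\operatorname{char}\kk=0$ and $\Xi_{\dx}$ is \'etale. By (a), the same holds for $\Xi$. Put $x'=xw_J$, so that $U_{x'}=U_JU_x$. Let $M^\circ=U_J\dw_JTU_J$, which is open in $M$. Conjugation gives an isomorphism
\[
U_J\times\dx'TU_{x'}\longrightarrow\dx M^\circ U_x .
\]
Since $U=U^JU_J$, this identifies $\Theta_{x'}$ with the restriction of $\Xi$ over $\dx M^\circ$. By Lemma \ref{jac} and Theorem \ref{core}, we get $w_0\preceq(\ul{x'})^d$ for some $d$. Lemma \ref{braid} now gives (4), and also the equivalence with (3) and (5).
\end{proof}

\section{Totally positive fixed points}\label{sec2}

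We now prepare the proof of Theorem \ref{core}. The fibers of $\Theta_x$ do not change on passing to the adjoint group, and $\Theta_x$ does not change if $\delta$ is multiplied by an element of $T$. So we may assume that $G$ is an adjoint Chevalley group, that $\delta$ preserves a pinning, and that $x=w\delta$. Then $\Theta_x$ and $\cJ$ are defined over $\Z$. By Lemma \ref{jac}, we may and do assume that \emph{$x$ has full support}. In this section we work with real and complex points.

\subsection{Total positivity}
Let $\se_j\colon\mathbb G_a\to U$ and $\ff_j\colon\mathbb G_a\to U^-$ be given by the pinning. For $a\neq0$ we have
\begin{equation}\label{sl2}
\ff_j(a)=\se_j(a^{-1})\,\alpha_j^\vee(a^{-1})\,\ds_j\,\se_j(a^{-1}).
\end{equation}
Let $\vartheta_j\colon U\to\mathbb G_a$ be the homomorphism with $\vartheta_j(\se_k(a))=a$ for $k=j$, and $\vartheta_j(\se_k(a))=0$ otherwise. For a word $\bj=(j_1,\dots,j_m)$ and a tuple $c$ of nonzero scalars, put
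\[
\ff_{\bj}(c)=\ff_{j_1}(c_1)\cdots\ff_{j_m}(c_m),\qquad
\phi_{\bj,c}=\phi_{\ff_{j_1}(c_1)}\circ\dots\circ\phi_{\ff_{j_m}(c_m)}.
\]
A rational function is \emph{subtraction-free} if it is a quotient of nonzero polynomials with nonnegative integer coefficients. We need the following results from \cite[\S\S2, 4, 8]{Lu}; see also \cite{BZ, FZ}.

\smallskip
(P1) Let $\bj$ be a reduced word of $v\in W$. Then $\ff_{\bj}$ maps $\R_{>0}^{\ell(v)}$ bijectively onto a set $U^-_{v,>0}\subseteq BvB$ which is independent of $\bj$. The transition maps between these \emph{Lusztig coordinates} are subtraction-free. If $s_js_k$ has order $3$, then
\[
\ff_j(a)\ff_k(b)\ff_j(c)=\ff_k\Bigl(\frac{bc}{a+c}\Bigr)\ff_j(a+c)\ff_k\Bigl(\frac{ab}{a+c}\Bigr).
\]
For $v=w_0$, the map $\ff_{\bj}\colon\mathbb G_m^N\to U^-$ is an open embedding, and we write $U^-_{>0}=U^-_{w_0,>0}$. The sets $U_{v,>0}\subseteq B^-vB^-$ and $U_{>0}$ are defined in the same way, using the $\se_j$.

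\smallskip
(P2) The closure of $U_{>0}$ in $U(\R)$ is $U_{\ge0}=\bigsqcup_vU_{v,>0}$.

\smallskip
(P3) Define an open embedding $\kappa\colon U^-\cap Bw_0B\to U$ by $u\in\kappa(u)\dw_0B$. Then $\kappa(U^-_{>0})=U_{>0}$.
\smallskip

The map $\kappa$ commutes with conjugation by $T\rtimes\langle\delta\rangle$. By \emph{Lusztig coordinates} of $\kappa(u)$ we mean those of $u$.

\begin{lemma}\label{positive}
Let $n\in U^-_{v,>0}$ and $u\in U^-_{>0}$. Write $u=u_1n'$ with $u_1\in U^-_{v^{-1}w_0,>0}$ and $n'\in U^-_{w_0vw_0,>0}$. Then $\phi_n(\kappa(u))=\kappa(nu_1)$. In particular $\phi_n$ preserves $U_{>0}$ and $U_{\ge0}$, and it is subtraction-free in the Lusztig coordinates of $n$ and $u$. The functions $\vartheta_j\circ\kappa$ are subtraction-free as well.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(2), $\phi_u$ is the constant map with value $\kappa(u)$. By Lemma \ref{basic}(1), $\phi_n\phi_u=\phi_n\phi_{u_1}\phi_{n'}=\phi_{nu_1}\phi_{n'}$. This proves the formula.

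Let $a$ be the first coordinate of $u$ for a reduced word beginning with $j$. By \eqref{sl2}, we have $u\in\se_j(a^{-1})\ds_jBs_jw_0B=\se_j(a^{-1})\ker(\vartheta_j)\dw_0B$. Hence $\vartheta_j(\kappa(u))=a^{-1}$.
\end{proof}

Fix a reduced word $\bi=(i_1,\dots,i_\ell)$ of $w$. For $(c,h)\in\mathbb G_m^\ell\times T$, put
\[
g(c,h)=\ff_{\bi}(c)\,h\,\delta\in B\dx B .
\]
We use the $c_k$ and the $\alpha_j(h)$ as coordinates on this parameter torus, and call $(c,h)$ \emph{positive} if they are all positive real numbers. Let $h_t\in T$ satisfy $\alpha_j(h_t)=t$ for all $j$, and put $g_t=g((1,\dots,1),h_t)$.

\begin{lemma}\label{exist}
Let $(c,h)$ be positive and $g=g(c,h)$.
\begin{enumerate}
\item Every fixed point of $\phi_g$ in $U_{\ge0}$ lies in $U_{>0}$.
\item For given $c$, such a fixed point exists if all $\alpha_j(h)$ are small enough.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\in U_{v,>0}$ and $a>0$. Since $\ds_jTU_{s_j}\subseteq B^-\ds_j$, the definition gives $\phi_{\ff_j(a)}(y)\in B^-y\ds_jB^-$. If $vs_j>v$, this double coset is $B^-vs_jB^-$. If $vs_j<v$, write $y=y'\se_j(b)$ with $y'\in U_{vs_j,>0}$. Then $y\ds_j\in y'\ds_jB^-\subseteq B^-vB^-$.

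So $\phi_{\ff_j(a)}$ replaces $v$ by the longer of $v$ and $vs_j$, while $\phi_{h\delta}$ replaces $v$ by $\delta(v)$. For a fixed point the length cannot increase. Hence $\delta(v)=v$, and $vs_{i_k}<v$ for all $k$. By full support, $v=w_0$.

(2) Identify $U(\R)$ with $\R^N$. Choose a closed ball containing $1$ and $\phi_{\bi,c}(1)$ in its interior. As all $\alpha_j(h)\to0$, the map $\phi_g=\phi_{\bi,c}\circ\phi_{h\delta}$ converges on this ball, together with its derivatives, to the constant $\phi_{\bi,c}(1)$. So it is eventually a contraction of the ball. Its fixed point is $\lim_e\phi_g^e(1)$, which lies in $U_{\ge0}$.
\end{proof}

\subsection{Growth of fixed points}
We begin with two lemmas over $\C$.

\begin{lemma}\label{nonconst}
Let $\bj$ be a word and $\beta=\ul{s_{j_1}}\cdots\ul{s_{j_m}}$. If $s_i\not\preceq\beta$, then $\vartheta_i\circ\phi_{\bj,c}$ is nonconstant for some $c$.
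\end{lemma}

\begin{proof}
The cosets $\ff_j(a)B$ are dense in $Bs_jB/B$. So for generic $g_k\in Bs_{j_k}B$, the map $\phi_{g_1}\circ\dots\circ\phi_{g_m}$ has the form $\phi_{\bj,c}\circ\phi_b$ with $b\in B$. It therefore suffices to find $\phi\in\cE(\beta)$ such that $\vartheta_i\circ\phi$ is nonconstant. We use induction on $m$, the case $m=0$ being clear.

Write $\beta=\ul v\,\beta'$ with $v=H(\beta)$. Let $E\subseteq\C[U]$ be spanned by $1$ and the functions $\vartheta_i\circ\phi_g$ with $g\in BvB$. As $s_iv>v$, we have $\se_i(\C)\subseteq U\cap\dot vU\dot v^{-1}$. Hence $E\ne\C$, by Lemma \ref{basic}(2).

The space $E$ is stable under the rational action of $B$ through the maps $\phi_b$. So $E/\C$ contains a $B$-eigenvector, which we represent by $\psi\in E$ with $\psi(1)=0$. Then $\psi$ is a $T$-eigenvector, and $\psi(uy)=\psi(u)+\psi(y)$ for $u,y\in U$. Thus $\psi$ is a nonzero multiple of some $\vartheta_j$.

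All functions in $E$ are right $U_v$-invariant, so $vs_j>v$. Since $v$ is the head of $\beta$, this forces $s_j\not\preceq\beta'$. By induction, $\vartheta_j\circ\phi'$ is nonconstant for some $\phi'\in\cE(\beta')$. As $\vartheta_j\in E$, some $\vartheta_i\circ\phi_g\circ\phi'$ is nonconstant.
\end{proof}

\begin{lemma}\label{dense}
If $\bj$ contains a reduced word of $w_0$ as a subword, then the points $\phi_{\bj,c}(1)$ are Zariski dense in $U$.
\end{lemma}

\begin{proof}
Let $z_k$ vary in $\ds_{j_k}U_{s_{j_k}}=\ff_{j_k}(\C)\ds_{j_k}$. The cosets $z_{k+1}\cdots z_mB^-$ fill out $B^-s_{j_{k+1}}B^-\cdots B^-s_{j_m}B^-$. They are therefore dense in a Schubert variety of $G/B^-$ which contains the base point. For $k=0$ this variety is $G/B^-$.

So for generic $(z_1,\dots,z_m)$ there are $y_0,\dots,y_m\in U$ with $z_{k+1}\cdots z_m\in y_k^{-1}B^-$ and $y_m=1$, and the resulting points $y_0$ are dense in $U$. The element $g_k=y_{k-1}z_ky_k^{-1}$ lies in $B^-\cap Bs_{j_k}B=\ff_{j_k}(\C^\times)T$, and $\phi_{g_k}(y_k)=y_{k-1}$. Moving the torus factors to the right, we get $y_0=\phi_{\bj,c}(1)$ for some $c$.
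\end{proof}

\begin{proposition}\label{growth}
Assume that $w_0\not\preceq\ul x^{\,d}$ for all $d$. Then there is $i\in I$ with the following property. For each $d\ge1$ there is $\epsilon_d>0$ such that
\[
\vartheta_i(y)\ge\epsilon_d\,t^d
\]
for all $t\ge1$ and all fixed points $y\in U_{>0}$ of $\phi_{g_t}$.
\end{proposition}

\begin{proof}
The sets $\{j\in I;\ s_j\preceq\ul x^{\,d}\}$ increase with $d$, and none of them equals $I$. Choose $i$ outside all of them, and fix $d$.

Let $\bj$ be the concatenation of the blocks $\bi,\delta(\bi),\dots,\delta^{e-1}(\bi)$, numbered from $0$ to $e-1$. Here $e>d$ is so large that the blocks numbered $d,\dots,e-1$ together contain a reduced word of $w_0$ as a subword. This is possible by full support. Let $c(t)$ be the tuple equal to $t^{-k}$ on block $k$. We have $\phi_{h_t}\circ\phi_{\ff_j(a)}=\phi_{\ff_j(a/t)}\circ\phi_{h_t}$, and hence
\begin{equation}\label{iterate}
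\phi_{g_t}^{\,e}=\phi_{\bj,c(t)}\circ\phi_{h_t\delta}^{\,e}.
\end{equation}
Consider the Laurent polynomial $F(c)=\vartheta_i(\phi_{\bj,c}(1))$. We claim that

\smallskip
(a) $F$ contains a monomial $c^{\mathbf m}$ such that $c(t)^{\mathbf m}\ge t^d$ for all $t\ge1$.
\smallskip

Grade $\C[U]$ by the action of the $\phi_{h_t}$. The degrees are nonnegative, and the part of degree $0$ is $\C$. For $1\le k<e$, split $\bj=(\bj',\bj'')$ and $c=(c',c'')$ just before block $k$. Expand
\[
\vartheta_i\circ\phi_{\bj',c'}=\sum_{\mathbf m'}(c')^{\mathbf m'}\psi_{\mathbf m'},\qquad\psi_{\mathbf m'}\in\C[U].
\]
By the commutation rule above, each $\psi_{\mathbf m'}$ is homogeneous. The coefficient of $(c')^{\mathbf m'}$ in $F$ is $\psi_{\mathbf m'}(\phi_{\bj'',c''}(1))$. It is homogeneous of degree $-\deg\psi_{\mathbf m'}$ in $c''$, and it is constant if $\deg\psi_{\mathbf m'}=0$.

For a monomial $c^{\mathbf m}$ of $F$, let $-d_k$ be its total degree in the variables of the blocks $k,\dots,e-1$. We have just seen that $d_k\ge0$, and that $d_k=0$ implies $d_{k'}=0$ for all $k'\ge k$. Moreover, $c(t)^{\mathbf m}=t^{d_1+\dots+d_{e-1}}$.

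Now take $k=d$. By Lemma \ref{nonconst}, some nonzero $\psi_{\mathbf m'}$ has positive degree. By Lemma \ref{dense}, $\psi_{\mathbf m'}(\phi_{\bj'',c''}(1))$ is not identically zero. So some monomial of $F$ has $d_k\ge1$ for $k=d$, and hence for all $1\le k\le d$. This proves (a).

Next fix a reduced word $\bj_0$ of $w_0$, and put
\[
P(c,a)=\vartheta_i\bigl(\phi_{\bj,c}(\kappa(\ff_{\bj_0}(a)))\bigr).
\]
This is a Laurent polynomial in $(c,a)$. A function of degree $n$ on $U$ pulls back to a function of degree $-n$ in $a$. So the part of $P$ of degree $0$ in $a$ is $F$, and $c^{\mathbf m}$ occurs in $P$.

By Lemma \ref{positive}, $P=P_1/P_2$, where $P_1$ and $P_2$ have nonnegative coefficients. On the positive orthant, each $P_k$ is bounded above and below by positive multiples of its largest monomial. The Newton polytope of $P_1$ is the Minkowski sum of those of $P$ and $P_2$. It follows that $P$ is bounded below by a positive multiple of each of its own monomials. Thus $P(c,a)\ge\epsilon_d\,c^{\mathbf m}$ for all positive $(c,a)$ and some $\epsilon_d>0$.

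If $y\in U_{>0}$ is fixed by $\phi_{g_t}$, then \eqref{iterate} gives $\vartheta_i(y)=P(c(t),a)$ for some positive $a$. The inequality now follows from (a).
\end{proof}

\subsection{Characteristic zero}
\begin{proof}[Proof of Theorem \ref{core} when $\operatorname{char}\kk=0$]
By Lemma \ref{jac} we have $\cJ\equiv1$ over $\kk$, and hence over $\R$. Identify $U_{>0}$ with $\R^N$ through the logarithms $\xi$ of a system of Lusztig coordinates, and put $\lambda=\log t$. Then $\phi_{g_t}$ becomes a smooth map $\xi\mapsto\Psi(\xi,\lambda)$. It comes from subtraction-free functions, so its first derivatives are bounded on $\R^N\times\R$.

By Lemma \ref{basic}(3), we have $\det(1-\partial_\xi\Psi)=1$ at every fixed point. By Cramer's rule, $(1-\partial_\xi\Psi)^{-1}\partial_\lambda\Psi$ is bounded on the set of fixed points, say by $C$. So every fixed point lies on a local branch $\xi(\lambda)$ of fixed points, and every such branch is $C$-Lipschitz. A branch therefore has a limit at each finite end of its interval of definition, and it extends past that end.

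Lemma \ref{exist} provides one fixed point. We obtain a branch defined on all of $\R$, with $|\xi(\lambda)|\le|\xi(0)|+C|\lambda|$. Along it, every $\vartheta_i$ grows at most polynomially in $t$. Proposition \ref{growth} now shows that $w_0\preceq\ul x^{\,d}$ for some $d$.
\end{proof}

\section{Positive characteristic}\label{sec3}

We keep the setting of \S\ref{sec2}. We will show that if $\Theta_x$ is an isomorphism modulo $p$, then the real fixed points of Lemma \ref{exist} are given by Laurent polynomials in $(c,h)$.

\subsection{A bound for valuations}
Let $(c,h)$ be positive, and put $n=\ff_{\bi}(c)$. Let $y=\kappa(u)$, with $u\in U^-_{>0}$, be a fixed point of $\phi_{g(c,h)}$. Write ${}^{h\delta}u$ for the conjugate of $u$ by $h\delta$. By Lemma \ref{positive},
\begin{equation}\label{fix}
{}^{h\delta}u=u_1n',\qquad u=nu_1,\qquad\text{and so}\qquad n\cdot{}^{h\delta}u=un'.
\end{equation}
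Here $n'=\ff_{\bi^*}(c')$ with $c'$ positive, and $\bi^*$ is the image of $\bi$ under $-w_0$.

Let $K\subseteq\R$ be the field generated by the coordinates of $(c,h)$ and the Lusztig coordinates of $u$. By (P1), it contains all Lusztig coordinates of all the elements in \eqref{fix}. Define $\tau\in T(K)$ by $u\in U\tau\dw_0U$, where $\dw_0$ is a product of the $\ds_j$.

\begin{proposition}\label{rank}
Let $\nu$ be a valuation of $K$, of any rank, and let $\Gamma$ be its value group tensored with $\Q$. Then the values
\[
\nu(c_k),\quad\nu(c'_k),\quad\nu(\alpha_j(h)),\quad\nu(\alpha_j(\tau))\qquad(1\le k\le\ell,\ j\in I)
\]
span a subspace of $\Gamma$ of dimension at most $\ell+r$.
\end{proposition}

\begin{proof}
Let $V=X_*(T)\otimes\Q$, with a $\tW$-invariant inner product $(-,-)$. Define an alternating pairing on $V\otimes\Gamma$, with values in $\Lambda^2\Gamma$, by
\[
\langle\lambda\otimes a,\lambda'\otimes b\rangle=(\lambda,\lambda')\,a\wedge b.
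\]
Let $\mathcal H=(V\otimes\Gamma)\times\Lambda^2\Gamma$ be the group with product
\[
(\lambda,\omega)(\lambda',\omega')=(\lambda+\lambda',\ \omega+\omega'+\langle\lambda,\lambda'\rangle),
\]
and write $[\lambda]=(\lambda,0)$. For $a\in K^\times$, put
\[
\sigma_j(a)=[-\alpha_j^\vee\otimes\nu(a)]\,s_j\in\mathcal H\rtimes\tW.
\]
For a reduced word $\bj$ and a tuple $a$ of positive elements of $K$, put $\sigma(\ff_{\bj}(a))=\sigma_{j_1}(a_1)\cdots\sigma_{j_m}(a_m)$. We claim that

\smallskip
(a) $\sigma(\ff_{\bj}(a))$ depends only on the group element $\ff_{\bj}(a)$.
\smallskip

It suffices to check one braid move. Commutations are clear. For the move of type $A_2$ in (P1), let $A,B,C,S$ be the values of $a,b,c,a+c$. The move replaces $(A,B,C)$ by $(B+C-S,\,S,\,A+B-S)$. On both sides, the component in $V\otimes\Gamma$ is $-\alpha_j^\vee\otimes(A+B)-\alpha_k^\vee\otimes(B+C)$. Up to a common scalar, the component in $\Lambda^2\Gamma$ is $A\wedge B-A\wedge C+B\wedge C$ before the move, and the move adds $2(A-S)\wedge(C-S)$ to it. This term vanishes, because two of $A,C,S$ coincide.

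Moves of type $B_2$ and $G_2$ are obtained by folding from $A_3$ and $D_4$. Under unfolding, $\ff_j(a)$ becomes a product of commuting factors with the same parameter $a$, and $\alpha_j^\vee$ becomes the sum of their mutually orthogonal coroots. Reduced words go to reduced words, and the invariant form in rank two is unique up to a scalar. So these cases follow from the simply-laced case, and (a) is proved.

Let $\eta=\nu(h)$ and $\mu=\nu(\tau)$ in $V\otimes\Gamma$. We have $\eta+s_j\eta\perp\alpha_j^\vee$ and $\langle\eta,s_j\eta\rangle=0$. It follows that $[\eta]\sigma_j(a)[\eta]^{-1}=\sigma_j(a/\alpha_j(h))$. So $\sigma$ is compatible with conjugation by $h\delta$, and \eqref{fix} and (a) give
\[
\sigma(n)[\eta]\delta\,\sigma(u)=\sigma(u)\,\sigma(n')[\eta]\delta .
\]
By \eqref{sl2}, $\sigma(u)$ equals $[\mu]w_0$ up to a central element. Put $\gamma_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}^\vee)$, $a_k=\nu(c_k)$ and $a'_k=\nu(c'_k)$. Moving all elements of $\tW$ to the right, we obtain $[e_1]\cdots[e_{2\ell+4}]=1$, where $e_1,\dots,e_{2\ell+4}$ is the sequence
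\begin{equation}\label{edges}
-\gamma_1a_1,\ \dots,\ -\gamma_\ell a_\ell,\quad w\eta,\quad x\mu,\quad-ww_0\eta,\quad-\gamma_\ell a'_\ell,\ \dots,\ -\gamma_1a'_1,\quad-\mu .
\end{equation}
In other words, $\sum_ke_k=0$ and $\sum_{j<k}\langle e_j,e_k\rangle=0$.

Now regard \eqref{edges} as a list of linear maps $e_k\colon E\to V$, where $E=\Q^\ell\oplus\Q^\ell\oplus V\oplus V$ has coordinates $(a,a',\eta,\mu)$. Let $Z$ be the kernel of $\sum_ke_k$, and let $\rho$ be the rank of this map. Equip $Z$ with the alternating form
\[
\Omega(z,\tilde z)=\sum_{j<k}\bigl((e_j(z),e_k(\tilde z))-(e_j(\tilde z),e_k(z))\bigr).
\]
Applying all linear forms $\Gamma\to\Q$ to our values yields an isotropic subspace of $Z$, whose dimension is the one we wish to bound. Since $\dim Z=2\ell+2r-\rho$, it suffices to prove that

\smallskip
(b) the radical of $\Omega$ has dimension at most $\rho$.
\smallskip

For $(z,v_0)\in Z\times V$, consider the closed polygon with vertices $v_k=v_0+\sum_{j\le k}e_j(z)$. For $\tilde z\in Z$ we have
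\[
\Omega(z,\tilde z)=\sum_k\bigl(v_{k-1}+v_k,\ e_k(\tilde z)\bigr).
\]
Let $\mathcal R$ be the space of pairs $(z,v_0)$ for which the right-hand side vanishes for all $\tilde z\in E$. A linear form on $E$ which vanishes on $Z$ factors through $\sum_ke_k$, and so it can be cancelled by changing $v_0$. Hence $\mathcal R$ maps onto the radical, with kernel of dimension $r-\rho$. It remains to show that $\dim\mathcal R\le r$.

Let $(z,v_0)\in\mathcal R$, with $z=(a,a',\eta,\mu)$. Name the vertices in order $p_0,\dots,p_{\ell+1},q_{\ell+1},\dots,q_0$. We test against each summand of $E$.
\begin{itemize}
\item The summands $\Q^\ell$ give $p_k=s_{\gamma_k}p_{k-1}$ and $q_k=s_{\gamma_k}q_{k-1}$ for $1\le k\le\ell$. Hence $p_\ell=wp_0$ and $q_\ell=wq_0$.
\item The $\mu$-summand gives $p_{\ell+1}+q_{\ell+1}=x(p_0+q_0)$. We also have $q_{\ell+1}-p_{\ell+1}=x\mu=x(q_0-p_0)$. Hence $p_{\ell+1}=xp_0$ and $q_{\ell+1}=xq_0$.
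\item The $\eta$-summand now gives $(\delta+1)p_0=w_0(\delta+1)q_0$.
\end{itemize}
Finally, the edges $w\eta$ and $-ww_0\eta$ give $(\delta-1)p_0=\eta=w_0(\delta-1)q_0$. Subtracting, we find $p_0=w_0q_0$. So the polygon, and with it $(z,v_0)$, is determined by $p_0$. This proves (b).
\end{proof}

\subsection{Integrality}
\begin{proposition}\label{integral}
Let $\cO$ be a valuation ring of $K$ in which the $\ell+r$ coordinates of $(c,h)$ are units. Assume that the residue field has a valuation under which their residues have $\Q$-linearly independent values. Then $y\in U(\cO)$.
\end{proposition}

\begin{proof}
Let $\nu$ be the composite of the two valuations. By Proposition \ref{rank}, the $\nu(c'_k)$ and the $\nu(\alpha_j(\tau))$ lie in the $\Q$-span of the values of the coordinates of $(c,h)$. So the $c'_k$ and the $\alpha_j(\tau)$ are units of $\cO$. In particular $n,n'\in U^-(\cO)$.

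We show that $u\in U^-(\cO)$. Let $U^-_k$ be generated by the root subgroups of height at most $-k$. Suppose that $u=u_0u'$ with $u_0\in U^-(\cO)$ and $u'\in U^-_k(K)$. The vector group $U^-_k/U^-_{k+1}$ is central in $U^-/U^-_{k+1}$. So by \eqref{fix}, the image $\bar u'$ of $u'$ in this group has the property that $(1-h\delta)\bar u'$ is integral.

The determinant of $1-h\delta$ on this vector group is a product of factors $1\pm\chi(h)$, with $\chi$ a nontrivial character. These factors are units, since the residue of $\chi(h)$ has nonzero value. Thus $\bar u'$ is integral, and we conclude by induction on $k$.

Over $\Z$, the big cell $Bw_0B$ is the nonvanishing locus of a matrix coefficient whose value on $U\tau\dw_0U$ is a character of $\tau$. As $\tau\in T(\cO)$, the element $u$ is an $\cO$-point of the big cell. Hence $y=\kappa(u)\in U(\cO)$.
\end{proof}

\subsection{End of the proof}
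\begin{proof}[Proof of Theorem \ref{core} when $\operatorname{char}\kk=p>0$]
By Lemma \ref{exist}, we can choose a positive $(c,h)$ whose coordinates $z_1,\dots,z_m$ (with $m=\ell+r$) are algebraically independent over $\Q$, together with a fixed point $y\in U_{>0}$. Let
\[
A=\Z[z_1^{\pm1},\dots,z_m^{\pm1}]\subseteq K,
\]
and let $R\subseteq K$ be generated over $A$ by the coordinates of $y$.

The ring $R$ is a quotient of the coordinate ring of the fixed point scheme of $\phi_{g(c,h)}$ over $A$. By Lemma \ref{basic}(3), this scheme is a base change of $\Theta_x$. Since $\Theta_x$ is an isomorphism over $\mathbb F_p$, we get $R=A+pR$. Hence
\begin{equation}\label{padic}
R=A+p^eR\qquad\text{for all }e\ge1.
\end{equation}
Let $A_p$ be the localization of $A$ at the prime ideal $pA$. We first show that

\smallskip
(a) $R\subseteq A_p$.
\smallskip

Let $\cO\supseteq A_p$ be a valuation ring of $K$. Its residue field contains $\mathbb F_p(z_1,\dots,z_m)$ or $\Q(z_1,\dots,z_m)$. Either field has a monomial valuation with independent weights, and this valuation extends to the residue field. So $R\subseteq\cO$ by Proposition \ref{integral}. Thus $RA_p$ is integral, hence finite, over $A_p$. Now (a) follows from \eqref{padic} and Nakayama's lemma.

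Next we show that

\smallskip
(b) $R\subseteq A\otimes\Q$.
\smallskip

Otherwise some element of $R$ has the form $P/P'$, with $P,P'\in A$ coprime and $P'$ divisible by a prime element $Q$ having at least two monomials. By \eqref{padic} and (a), for each $e$ there is $b_e\in A$ with
\[
P-b_eP'\in p^eA_p\cap A=p^eA.
\]
So the image of $P$ in the Noetherian domain $A/Q$ is nonzero and divisible by every $p^e$. By Krull's intersection theorem, $p$ is a unit in $A/Q$. Equivalently, $Q$ is a unit in $A/p$. This means that exactly one coefficient of $Q$ is prime to $p$.

We may assume that $z_1$ occurs in $Q$ with two different exponents. Write $Q=\sum_jQ_jz_1^j$, with $Q_j$ free of $z_1$. Choose small real numbers $\theta_2,\dots,\theta_m$ such that $1,\theta_2,\dots,\theta_m$ are $\Q$-linearly independent. Let $\nu'$ be the Gauss valuation on $\Q(z_2,\dots,z_m)$ which extends the $p$-adic valuation, with $\nu'(p)=1$ and $\nu'(z_k)=\theta_k$.

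For $Q_j\ne0$ we have $\nu'(Q_j)=n_j+\lambda_j$, where $n_j\in\Z_{\ge0}$ and $\lambda_j\in\sum_k\Z\theta_k$ is small. Moreover, $n_j=0$ for exactly one index $j$. This index gives the lowest vertex of the Newton polygon of $Q$. An edge adjacent to that vertex has slope outside $\sum_k\Q\theta_k$. Hence $\nu'$ extends to the fraction field of $A/Q$ in such a way that $\nu'(z_1),\dots,\nu'(z_m)$ are linearly independent.

Extend the $Q$-adic valuation to $K$, and extend $\nu'$ to the resulting residue field. By Proposition \ref{integral}, $P/P'$ has no pole along $Q$. This contradiction proves (b).

By (b), there is a morphism $y^*\colon\mathbb G_m^\ell\times T\to U$ over $\Q$ whose value at our parameter is $y$. That parameter is generic, so $y^*(c,h)$ is fixed by $\phi_{g(c,h)}$ for all $(c,h)$.

The set of positive $(c,h)$ with $y^*(c,h)\in U_{>0}$ is nonempty and open. By (P2) and Lemma \ref{exist}(1), it is also closed in the set of positive parameters. So it contains all of them. We obtain fixed points of $\phi_{g_t}$ in $U_{>0}$ whose coordinates are Laurent polynomials in $t$. By Proposition \ref{growth}, $w_0\preceq\ul x^{\,d}$ for some $d$.
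\end{proof}

\section{An example}\label{sec4}

\begin{example}
Let $G=\mathrm{GL}_7$, with standard basis $e_1,\dots,e_7$ and matrix units $E_{ij}$. Consider
\[
w=s_2s_3s_4s_5s_6s_1s_2s_3s_4s_5s_3s_2 ,
\]
the element for which the introduction of \cite{Ma} asserts that $\Xi_{\dw}$ is an isomorphism. It is the $7$-cycle with one-line notation $3645712$. Its left and right descent sets are both $\{2,5\}$. So $H(\ul w^{\,d})=w$ for all $d\ge1$, and the criterion fails.

Take the lift with $\dw e_i=e_{w(i)}$. Then $L_w$ is the center of $G$. The group $U_w$ consists of the matrices
\[
u=1+aE_{23}+bE_{24}+\sum_{i\le5<j}u_{ij}E_{ij}.
\]

\smallskip
(1) \emph{The map $\Xi_{\dw}$ is not injective, in any characteristic.} Put
\begin{align*}
y&=1+E_{12}-E_{34}+E_{35}+E_{36}-E_{45}+E_{47}-E_{57}+E_{67},\\
v=\dw^{-1}y\dw&=1+E_{12}-E_{13}+E_{14}+E_{25}-E_{34}+E_{35}-E_{45}+E_{67}.
\end{align*}
The matrices $(1+E_{23})y$ and $v(1+E_{23}-E_{24})$ have the same diagonal blocks of sizes $5$ and $2$. Hence $v^{-1}(1+E_{23})y\in U_w$. For $z=\dw(1+E_{23})$ we get $y^{-1}zy\in\dw U_w$. So $(y,y^{-1}zy)$ and $(1,z)$ have the same image.

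\smallskip
(2) \emph{The map $\Xi_{\dw}$ is \'etale in characteristic $2$.} The differential $d\phi_{\dw u}|_1$ kills the $E_{ij}$ with $i\le5<j$. Modulo these, its image is spanned by $E_{12},E_{34},E_{35},E_{45},E_{67}$, on which it acts by
\begin{gather*}
E_{12}\mapsto-aE_{34}-bE_{35},\qquad E_{34}\mapsto E_{45},\\
E_{35}\mapsto aE_{67},\qquad E_{45}\mapsto bE_{67},\qquad E_{67}\mapsto E_{12}.
\end{gather*}
Therefore $\cJ(\dw u)=1+2ab$.

\smallskip
(3) \emph{If $\operatorname{char}\kk\ne7$, then $\cS_{\dw}$ is transversal to all conjugacy classes.} Let $g=\dw u$. Using the trace form, it suffices to show that a matrix $X$ which commutes with $g$ and is orthogonal to $\operatorname{Lie}U_w$ is scalar. Orthogonality says that $X$ preserves $F=\langle e_1,\dots,e_5\rangle$ and that $Xe_2\in\langle e_1,e_2,e_5\rangle$. We have
\[
ge_1=e_3,\quad ge_2=e_6,\quad ge_3=e_4+ae_6,\quad ge_4=e_5+be_6,\quad ge_5=e_7 .
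\]
So $X$ preserves $gF=\langle e_3,\dots,e_7\rangle$, and hence also $F\cap gF$ and $g^{-1}F\cap F$. After subtracting a scalar, we can write
\[
Xe_2=\pi e_1+\sigma e_5,\qquad Xe_1=\xi_1e_1+\xi_2(e_3-ae_2)+\xi_3(e_4-be_2).
\]
The relation $Xg=gX$ then determines $X$. The conditions $Xe_4,Xe_5\in F$ give
\[
a\xi_1+b\xi_2=0,\qquad\xi_3=a\sigma,\qquad b\xi_1=a^2\pi,\qquad\xi_2=b\sigma .
\]
On $\kk^7/F$ we find $Xe_6=\sigma e_7$ and $Xe_7=-2ab\pi e_6+\xi_1e_7$. On $\kk^7/gF$ we find $Xe_1=\xi_1e_1-2ab\sigma e_2$ and $Xe_2=\pi e_1$. The map $g$ identifies these two quotients, sending $e_6,e_7$ to $e_1,e_2$. Hence
\[
\xi_1=0,\qquad\sigma=-2ab\sigma,\qquad\pi=-2ab\pi.
\]
The earlier relations now give $b^2\sigma=a^2\pi=0$. So $\sigma=4a^2b^2\sigma=0$ and $\pi=4a^2b^2\pi=0$, and therefore $X=0$.
\end{example}

Thus transversality cannot be added to the equivalent conditions of Theorem \ref{main}, and the restriction on the characteristic in its last assertion cannot be dropped.

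\end{document}
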